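\documentclass[a4paper,oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{fact*}{Fact}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\tildeP}{\widetilde{P}}
\newcommand{\ind}{\mathbf{1}}

\title[Arcsine law for internal DLA: a short proof]{A short proof of the
Arcsine law for the internal DLA cluster generated by Sinai's walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Arcsine law of Enriquez, Lucas and Simenhaus for
internal DLA driven by Sinai's walk. The distribution function of the right end
of the cluster is obtained by comparing the maxima of the potential on two
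deterministic intervals.
\end{abstract}
\maketitle

\section{Introduction}

In internal diffusion limited aggregation \cite{DF}, walks are released one
after the other from the origin, and each of them settles at the first vacant
site it meets. For simple random walks on $\Z^d$, the occupied set is
asymptotically a ball \cite{LBG}. On $\Z$ it is an interval $[g_n,d_n]$ after
$n$ steps, and $d_n/n$ tends to $1/2$. Enriquez, Lucas and Simenhaus \cite{ELS}
discovered that, if the particles are Sinai's walks sharing one environment,
then $d_n/n$ converges in law to the Arcsine law (Theorem \ref{th:main}), while
almost surely it oscillates between $0$ and $1$ (Theorem \ref{th:quenched}).
Their proof, the only one we know of, locates the ends of the cluster through a
valley of the potential. It requires a class of good environments, Donsker's
principle for discontinuous functionals, and properties of subordinators. The
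limit is then identified by It\^o's excursion theory and L\'evy's law for the
occupation time of Brownian motion.

The point of this note is that the ends of the cluster need not be located.
Given two sites $-b<0<a$ at distance $n+1$, the cluster at step $n$ contains
exactly one of them. With high probability, it misses the one which lies behind
the higher barrier of potential. As $a$ and $b$ are deterministic, the two
barriers are maxima of independent random walks over fixed time intervals, so
they are asymptotically absolute values of independent Gaussian variables. The
Arcsine law follows on passing to polar coordinates. The only limit theorem
needed is that of Erd\H{o}s and Kac \cite{EK} for the maximum of a random walk.

We keep from \cite{ELS} the use of the exit formula together with a union bound
over the $n$ walks; what changes is the interval to which they are applied. Exit
probabilities from deterministic intervals of length about $n$ were used by
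Raimond and Schapira \cite{RS}, who derive a law of large numbers for $d_n$ by
stochastic approximation when these probabilities converge, which is not the
case in a typical Sinai environment. The final Gaussian computation is a
classical route to the law of the time of the Brownian maximum. It was recently
applied to a Sinai potential in \cite{GAP}, for a mass-exchange model.

\section{Notations and main results}

Let $\omega=(\omega(i))_{i\in\Z}$ be i.i.d.\ random variables, with joint law
$\IP$ and expectation $\E$, and set $\rho(i)=(1-\omega(i))/\omega(i)$. We assume
that
\begin{enumerate}
\item[(i)] $0<\omega(0)<1$ almost surely,
\item[(ii)] $\E[\log\rho(0)]=0$,
\item[(iii)] $s^2:=\E[(\log\rho(0))^2]\in(0,\infty)$.
\end{enumerate}
These are the assumptions of \cite{ELS}. The condition $s>0$, implicit there,
only excludes the simple random walk, for which both theorems below fail.

Given $\omega$, let $\tildeP_\omega$ be the law of the Markov chain which starts
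at $0$ and jumps from $i$ to $i+1$ with probability $\omega(i)$, and to $i-1$
otherwise. We write $\sigma_q$ for its hitting time of $q$. By (i), it leaves
every finite set almost surely. Under the quenched law $P_\omega$, the walks
$X^1,X^2,\dots$ are independent with law $\tildeP_\omega$. The annealed law is
$P=\int P_\omega\,d\IP$, with expectation $E$. The cluster is defined by
$A(0)=\{0\}$ and, for $j\geq1$,
\[
\theta_j=\inf\{t\geq0:\ X^j(t)\notin A(j-1)\},\qquad
A(j)=A(j-1)\cup\{X^j(\theta_j)\}.
\]
Thus $A(n)=[g_n,d_n]$ is an interval of integers, with $0\leq d_n\leq n$ and
$g_n=d_n-n$.

Sinai's potential \cite{SIN} is the function $V:\Z\to\mathbb{R}$ determined by
\[
V(0)=0,\qquad V(i)-V(i-1)=\log\rho(i)\quad\text{for all }i\in\Z.
\]
The sequences $(V(i))_{i\geq0}$ and $(V(-i))_{i\geq0}$ are independent random
walks, whose steps are centered with variance $s^2$. We shall apply the following
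classical result to both of them.

\begin{fact*}[Erd\H{o}s and Kac \cite{EK}]
Let $(S_m)_{m\geq0}$ be a random walk from $0$ with i.i.d.\ centered steps of
variance $s^2\in(0,\infty)$. Then $\max_{1\leq i\leq m}S_i/(s\sqrt m)$ converges
in law to $|N|$, where $N$ is a standard Gaussian variable.
\end{fact*}

Taking positive parts shows that the same holds with $i=0$ included in the
maximum. Here are the two theorems of \cite{ELS}, of which the first is the main
one.

\begin{theorem}\label{th:main}
Under $P$, the law of $d_n/n$ tends to the Arcsine law: whenever
$0\leq u\leq v\leq1$,
\[
\lim_{n\to\infty}P\left(\frac{d_n}{n}\in(u,v)\right)
=\int_u^v\frac{dx}{\pi\sqrt{x(1-x)}}.
\]
\end{theorem}

\begin{theorem}\label{th:quenched}
For $\IP$-almost every $\omega$, $P_\omega$-almost surely,
\[
\limsup_{n\to\infty}\frac{d_n}{n}=1
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{d_n}{n}=0.
\]
\end{theorem}

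\section{Proof of Theorem \ref{th:main}}

There are two steps: an estimate valid in every environment, and an average over
the environment.

\subsection{The quenched estimate}

For integers $0\leq k<n$, consider the difference between the left and the right
barriers,
\[
\Delta_{n,k}=\max_{k-n\leq i<0}V(i)-\max_{0\leq i\leq k}V(i).
\]

\begin{lemma}\label{lemma:barrier}
For all $\omega\in(0,1)^\Z$ and $0\leq k<n$,
\[
P_\omega(d_n>k)\leq n^2e^{\Delta_{n,k}}
\qquad\text{and}\qquad
P_\omega(d_n\leq k)\leq n^2e^{-\Delta_{n,k}}.
\]
\end{lemma}

\begin{proof}
Put $a=k+1$, $b=n-k$ and $p=\tildeP_\omega(\sigma_a<\sigma_{-b})$. If $d_n>k$,
then $A(n)=[d_n-n,d_n]$ contains $a$ but not $-b$. The walk which settled at $a$
stayed in $A(n)$ until it settled, so it hit $a$ before $-b$. If $d_n\leq k$,
then $A(n)$ contains $-b$ but not $a$, and the walk which settled at $-b$ hit
$-b$ before $a$. A union bound over $X^1,\dots,X^n$ gives
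\[
P_\omega(d_n>k)\leq np,\qquad P_\omega(d_n\leq k)\leq n(1-p).
\]
Since $\omega(y)e^{V(y)}=(1-\omega(y))e^{V(y-1)}$, the function
$y\mapsto\sum_{-b\leq i<y}e^{V(i)}$ is harmonic for the walk on $(-b,a)$.
Optional stopping yields the usual exit formula
\[
p=\frac{L}{L+R},\qquad\text{where}\quad
L=\sum_{k-n\leq i<0}e^{V(i)},\quad R=\sum_{0\leq i\leq k}e^{V(i)}.
\]
Each of these sums lies between its largest term and $n$ times that term. Hence
$p\leq L/R\leq ne^{\Delta_{n,k}}$ and $1-p\leq R/L\leq ne^{-\Delta_{n,k}}$.
\end{proof}

\subsection{The limit law}

Fix $x\in(0,1)$ and write $\Delta_n=\Delta_{n,\lfloor xn\rfloor}$. The two maxima
in $\Delta_n$ are independent, so the Erd\H{o}s--Kac theorem gives
\begin{equation}\label{eq:limit}
\frac{\Delta_n}{s\sqrt n}\ \xrightarrow[n\to\infty]{(law)}\
Z:=\sqrt{1-x}\,|N|-\sqrt{x}\,|N'|,
\end{equation}
where $N$ and $N'$ are independent standard Gaussian variables under some
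probability $\bP$. By Lemma \ref{lemma:barrier},
\[
\bigl|P_\omega(d_n\leq xn)-\ind_{\{\Delta_n\leq0\}}\bigr|
\leq n^2e^{-|\Delta_n|}.
\]
The left side is also at most $1$, so
\begin{equation}\label{eq:error}
\E\,\bigl|P_\omega(d_n\leq xn)-\ind_{\{\Delta_n\leq0\}}\bigr|
\leq\frac1n+\IP(|\Delta_n|\leq3\log n)\xrightarrow[n\to\infty]{}0,
\end{equation}
where we used \eqref{eq:limit}, $\log n=o(\sqrt n)$ and $\bP(Z=0)=0$. Therefore
\[
\lim_{n\to\infty}P(d_n\leq xn)=\lim_{n\to\infty}\IP(\Delta_n\leq0)=\bP(Z\leq0).
\]
By rotation invariance, $(|N'|,|N|)=(r\cos\phi,r\sin\phi)$ with $\phi$ uniform
on $[0,\pi/2]$. The inequality $Z\leq0$ reads $(1-x)\sin^2\phi\leq x\cos^2\phi$,
that is $\sin^2\phi\leq x$. Thus
\[
\lim_{n\to\infty}P\left(\frac{d_n}{n}\leq x\right)
=\frac2\pi\arcsin\sqrt x=\int_0^x\frac{dt}{\pi\sqrt{t(1-t)}}.
\]
This holds for all $x\in(0,1)$, and the Arcsine law has no atom, so Theorem
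\ref{th:main} is proved.\qed

\begin{rem}
As in \cite{ELS}, one may also conclude that $d_n$ is close to a function of the
environment. Let $D_n$ be the number of $k\in\{0,\dots,n-1\}$ such that
$\Delta_{n,k}>0$. Since $\Delta_{n,k}$ is nonincreasing in $k$, we have
$\{D_n\leq k\}=\{\Delta_{n,k}\leq0\}$. By \eqref{eq:error} and dominated
convergence,
\[
\frac{E|d_n-D_n|}{n}
=\int_0^1\E\,\bigl|P_\omega(d_n\leq xn)-\ind_{\{D_n\leq xn\}}\bigr|\,dx
\xrightarrow[n\to\infty]{}0.
\]
\end{rem}

\begin{rem}
The variable $D_n$ explains why the Arcsine law appears. The sequence
$(V(k-j)-V(k))_{0\leq j\leq n}$ is a random walk with steps distributed as
$-\log\rho(0)$, whatever the value of $k$. The event $\{\Delta_{n,k}\leq0\}$ says
that this walk attains its maximum at some time $j\leq k$. So, for every $n$,
$D_n$ has exactly the law of the first time at which such an $n$-step walk is
maximal.
\end{rem}

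\section{Proof of Theorem \ref{th:quenched}}

Fix $x\in(0,1)$ and keep the notations $\Delta_n$ and $Z$. Changing finitely many
coordinates of $\omega\in(0,1)^\Z$ changes $V$ by a bounded function. Hence
$G=\{\limsup_n\Delta_n/(s\sqrt n)\geq1\}$ is a tail event. By Fatou's lemma and
\eqref{eq:limit},
\[
\IP(G)\geq\limsup_{n\to\infty}\IP(\Delta_n\geq s\sqrt n)=\bP(Z\geq1)>0,
\]
so $\IP(G)=1$ by Kolmogorov's zero-one law. For $\omega\in G$, we have
$n^2e^{-\Delta_n}\to0$ along a subsequence, and Lemma \ref{lemma:barrier} gives
\[
P_\omega(d_n>xn\text{ infinitely often})
\geq\limsup_{n\to\infty}P_\omega(d_n>xn)=1.
\]
Since $\bP(Z\leq-1)>0$, the same argument applied to $-\Delta_n$, with the other
inequality of the lemma, shows that $d_n\leq xn$ infinitely often, almost surely.
Thus $\liminf d_n/n\leq x\leq\limsup d_n/n$ almost surely. It remains to let $x$
range over the rationals of $(0,1)$.\qed

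\begin{thebibliography}{9}

\bibitem{DF}
P. Diaconis and W. Fulton.
A growth model, a game, an algebra, Lagrange inversion, and characteristic
classes.
\emph{Rend. Sem. Mat. Univ. Politec. Torino}, 49(1):95--119, 1991.

\bibitem{ELS}
N. Enriquez, C. Lucas and F. Simenhaus.
The Arcsine law as the limit of the internal DLA cluster generated by Sinai's
walk.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 46(4):991--1000, 2010.
arXiv:0903.4831.

\bibitem{EK}
P. Erd\H{o}s and M. Kac.
On certain limit theorems of the theory of probability.
\emph{Bull. Amer. Math. Soc.}, 52:292--302, 1946.

\bibitem{GAP}
M. Giusfredi, L. Avena and P. Politi.
Localization induced by Sinai disorder in mass-exchange models.
arXiv:2610.21777, 2026.

\bibitem{LBG}
G. F. Lawler, M. Bramson and D. Griffeath.
Internal diffusion limited aggregation.
\emph{Ann. Probab.}, 20(4):2117--2140, 1992.

\bibitem{RS}
O. Raimond and B. Schapira.
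Internal DLA generated by cookie random walks on $\Z$.
\emph{Electron. Commun. Probab.}, 16:482--490, 2011.

\bibitem{SIN}
Ya. G. Sinai.
The limiting behavior of a one-dimensional random walk in a random medium.
\emph{Theory Probab. Appl.}, 27(2):256--268, 1982.

\end{thebibliography}

\end{document}
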